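\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\overline{T}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Milnor fiber of $f(x,y)+zg(x,y)$ by a collar argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sigur\dh sson's theorem on the Milnor fiber and the
monodromy of $f(x,y)+zg(x,y)$, for coprime and possibly non-reduced germs $f$
and $g$. His model of the fiber embeds by an explicit formula in the level
surface $f+zg=\epsilon$. There it contains the Milnor fiber, and the distance
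to the origin shows that the two differ by a collar.
\end{abstract}

\section{Introduction}

Let $f,g:(\C^2,0)\to(\C,0)$ be coprime holomorphic germs and put
$\Phi(x,y,z)=f(x,y)+zg(x,y)$. Starting from an embedded resolution of $fg$,
Sigur\dh sson \cite{Sig} built a $4$-manifold $F_{f,g}$, proved that it is
diffeomorphic to the Milnor fiber $F_\Phi$, and described the monodromy on its
pieces. His formulas for the zeta function and the Euler characteristic rest on
this theorem, as does his plumbing graph for $\partial F_\Phi$ \cite{Sig2}.

The only earlier proof that we know is the one in \cite{Sig}. It replaces the
Milnor ball by a product, cuts the fiber into four kinds of pieces, finds a
diffeomorphism for each kind, and glues these together. The pieces call for
different tools: a branched cover, Ehresmann's theorem, Morse--Bott functions,
a \L ojasiewicz inequality and a two-parameter family of Morse functions.

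Here there are no diffeomorphisms to glue. We embed the whole of $F_{f,g}$ in
$\Phi^{-1}(\epsilon)$ so that it contains the Milnor fiber cut out by the round
ball. It then suffices to find, at each point of the difference, one vector
which increases the distance to the origin and does not point into $F_{f,g}$
across its boundary. We write these vectors down, using the logarithmic
derivative of $z=(\epsilon-f)/g$. The argument works over the whole circle
$|\Phi|=\epsilon$, so it also gives the monodromy.

The model, the idea of solving for $z$, and the local equation from which the
twisting is read off are due to Sigur\dh sson. The tubular neighborhoods and
rotations of \ref{ss:curves} go back to Clemens \cite{Cle} and A'Campo
\cite{AC}. Patching pointwise vectors into a flow is Milnor's method
\cite{Mil}, and Lemma \ref{l:collar} is a familiar principle of Morse theory
with boundary; compare \cite{BNR}. The projection $\Phi^{-1}(\epsilon)\to\C^2$
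is an affine modification, and the simplest such modifications are described as
$2$-handle attachments in \cite{AKS}, following an observation of McLean.

Section \ref{s:hyp} collects standard material on collars, plane curves and
handles. Section \ref{s:desc} defines the model and states the theorem, which
is proved in Section \ref{s:proof}.

\section{Hypersurface singularities}\label{s:hyp}

\subsection{General results}

Write $B_\delta$ for the closed ball of radius $\delta$ and $S^1_\epsilon$ for
the circle $|t|=\epsilon$. For $0<\epsilon\ll\delta\ll1$, a holomorphic germ
$\Phi$ defines the Milnor fibration
$\Phi^{-1}(S^1_\epsilon)\cap B_\delta\to S^1_\epsilon$ \cite{Mil,Le}. Its fiber
over $\epsilon$ is $F_\Phi$. A monodromy $m_\Phi$ is a diffeomorphism of the
fiber whose mapping torus is isomorphic to this bundle.

The model will have both convex and concave corners. Call a compact subset $Y$
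of a manifold a \emph{domain} if, near each boundary point, it is obtained by
unions and intersections from sets $\{x_j\le0\}$, where the functions $x_j$
vanish at the point and have independent differentials. The inequalities
$x_j\le0$ that are not redundant are the \emph{walls} at that point. A tangent
vector $\xi$ is \emph{outward} if $\xi x_j>0$ for every wall, and \emph{weakly
outward} if $\xi x_j\ge0$ for every wall. At interior points these conditions
are empty. As usual, the diffeomorphism type of $Y$ is taken after rounding the
corners, that is, after sliding $\partial Y$ along an outward vector field to a
nearby smooth hypersurface transverse to the field.

\begin{lemma}\label{l:collar}
Let $H\to S^1$ be a submersion and $Y\subset H$ a domain whose walls have
independent differentials along the fibers. Let $h:H\to\R$ be smooth, and
suppose that $F=\{h\le\delta^2\}$ lies in the interior of $Y$. If at each point
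of $K=Y\cap\{h\ge\delta^2\}$ there is a weakly outward vector $\xi$, tangent to
the fiber, with $\xi h>0$, then $F$ and $Y$ are diffeomorphic over $S^1$.
\end{lemma}

\begin{proof}
Adding a small outward vector tangent to the fiber, we make each $\xi$ outward.
Being outward and increasing $h$ are open convex conditions, so a partition of
unity gives a vector field near $K$, tangent to the fibers, with both
properties. Use it to round the corners. Since $K$ is compact and $h$
increases, every trajectory in $K$ enters through $\partial F$ and leaves
through $\partial Y$, transversally. Thus $K$ is a collar attached to $F$, and
stretching along the trajectories carries $F$ onto $Y$.
\end{proof}

\subsection{Plane curves}\label{ss:curves}

Fix an embedded resolution $\phi:V\to\C^2$ of $fg$, with exceptional divisor
$E=\phi^{-1}(0)$. We keep the names $f,g$ for the pullbacks to $V$. The
components $E_i$ of $\{fg=0\}$ are indexed by $\W\amalg\A_f\amalg\A_g$, where
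$\W$ indexes the components of $E$, and $\A_f,\A_g$ those of the two strict
transforms. For $a\in\A_f\cup\A_g$, the curve $E_a$ meets exactly one other
component $E_{w_a}$, and $w_a\in\W$. Let $m_i$, $l_i$, $n_i$ be the orders along
$E_i$ of $f$, of $g$ and of the ideal $(x,y)$. All three are positive for
$i\in\W$. Put
\[
  n=\|\phi\|,\qquad M=1+\max_i\max(m_i,l_i).
\]

At each crossing $E_i\cap E_j$ choose holomorphic coordinates with
$E_i=\{u=0\}$, $E_j=\{v=0\}$ and $f=u^{m_i}v^{m_j}$. If $j\in\A_g$, then $m_j=0$,
so we can absorb a unit into $v$ and have $g=u^{l_i}v^{l_j}$ as well. For
$w\in\W$, extend the coordinate projections at the crossings to a smooth
tubular projection onto $E_w$. Away from the crossings, use a local branch $u$
of $f^{1/m_w}$ as a coordinate on its fibers. On any one fiber, all these
coordinates $u$, including the one from a crossing, are proportional. They
therefore identify a neighborhood of $E_w$ with a neighborhood of the zero
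section in a complex line bundle. Let $e_w=u\partial_u$ be its Euler field and
$r_w$ a Hermitian norm equal to $|u|$ near the crossings. For a strict
transform $E_a=\{v=0\}$, put $e_a=v\partial_v$ and $r_a=|v|$. For $c\in\C$, we
write $ce_i$ for the real vector field whose time $\theta$ flow multiplies the
fiber coordinate by $\exp(c\theta)$.

For small $\rho>0$ put
\[
  \T=\bigcup_{w\in\W}\{r_w\le\rho\},\qquad
  \T_i=\T\cap\{r_i\le\rho\},\qquad T_i=\T\cap\{r_i<\rho\}.
\]
Two of the $\T_i$ meet only in the bidisk at a crossing, and no three meet. At
a point of $\T$, consider a vector $\xi=\sum c_ie_i$ with $|c_i|\le M$, the sum
being over those $i$ for which $\T_i$ contains the point. By construction,
\begin{equation}\label{e:exact}
  \xi r_i=\Re(c_i)\,r_i,\qquad \xi f=\Bigl(\sum c_im_i\Bigr)f.
\end{equation}
Locally $g$ is a monomial times a unit, and $n$ is the modulus of a monomial
times a smooth positive function. Since $\xi$ has length $O(\rho)$, we can fix
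$\rho$ so small that
\begin{equation}\label{e:approx}
  \xi g=\Bigl(\sum c_il_i+\gamma\Bigr)g,\qquad
  \xi n=\Bigl(\sum\Re(c_i)n_i+\gamma'\Bigr)n,\qquad
  |\gamma|,|\gamma'|\le\tfrac14 .
\end{equation}
As in \cite{AC,Sig}, we represent the Milnor fibration of $f$ by
$\T\cap\{|f|=\epsilon\}$, so that $F_f=\T\cap f^{-1}(\epsilon)$.

\begin{lemma}\label{l:lift}
Let $\epsilon$ be small, and let $\lambda:\C\to\C$ be smooth and supported in
the annulus $\epsilon/2\le|t|\le2\epsilon$. There is a vector field
$\zeta_\lambda$ on $\T$ with $\zeta_\lambda f=\lambda(f)f$ which is tangent to
all hypersurfaces $r_i=\rho$, vanishes where $\lambda(f)$ does, and equals
$\lambda(f)e_{w_a}/m_{w_a}$ on $\T_a$ for $a\in\A_g$.
\end{lemma}

\begin{proof}
The sets $T_i$ with $m_i>0$ cover $\T\cap\{|f|\le2\epsilon\}$. Take functions
$\chi_i$ supported in them, with sum $1$ on that set, and put
$\zeta_\lambda=\sum\chi_i\lambda(f)e_i/m_i$. Now apply \eqref{e:exact}.
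\end{proof}

\subsection{Handles and surgery}

Let $D\subset\C$ be the open unit disk. Suppose that
$\psi:\bar D\times\bar D\to X$ is an orientation preserving parametrization of
a tubular neighborhood of a properly embedded disk $\psi(\{0\}\times\bar D)$ in
a $4$-manifold $X$. The \emph{$k$-th twist} of $X$ along this disk is the result
of deleting $\psi(D\times\bar D)$ and attaching a handle $\bar D\times\bar D$ by
\begin{equation}\label{e:twist}
  (\alpha,\beta)\longmapsto\psi(\alpha,\alpha^k\beta),\qquad |\alpha|=1 .
\end{equation}

\section{Description of the fiber}\label{s:desc}

The next two definitions are those of \cite{Sig}, with the tubular
neighborhoods made explicit. Put $\kappa=1/(5M)$, let $\epsilon>0$ be small, and
let $0<\eta\le\epsilon^2$.

\begin{definition}
Split $\W$ into $\W_1=\{w:m_w\le l_w\}$ and $\W_2=\{w:m_w>l_w\}$. Split
$\A_f=\A_{f,1}\amalg\A_{f,2}$ and $\A_g=\A_{g,1}\amalg\A_{g,2}$ according to
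whether $w_a$ lies in $\W_1$ or $\W_2$. Let $T_2$, $T_{f,1}$, $T_{g,2}$ be the
unions of the $T_i$ over $\W_2$, $\A_{f,1}$, $\A_{g,2}$. With bars denoting
closures, put
\begin{gather*}
  T'=\bigcup_{w\in\W}\{r_w<\eta\},\qquad
  \T_\epsilon=\T\cap\{|f-\epsilon|\le\kappa\epsilon\},\\
  \T_{f,g}=(\T_{f,1}\setminus T')\cup\T_\epsilon\cup
  \bigl(\T_2\setminus(T'\cup T_{g,2})\bigr).
\end{gather*}
\end{definition}

Nothing is lost by fixing $\kappa$. If $\lambda(t)t=\epsilon-t$ for
$|t-\epsilon|\le\kappa\epsilon$, the flow of $\zeta_\lambda$ makes the tubular
neighborhood $\T_\epsilon$ of $F_f$ as thin as we like, and it preserves the
other sets and the curves $E_a$.

For $a\in\A_g$, the set $\T_\epsilon\cap\T_a$ consists of $m_{w_a}$ bidisks, the
\emph{handles corresponding to $a$}. There is one for each branch of the root
in
\begin{equation}\label{e:psi}
  (u,v)=\psi(\alpha,\beta)
  =\bigl((\epsilon(1+\kappa\beta))^{1/m_{w_a}},\ \rho\alpha\bigr),
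  \qquad(\alpha,\beta)\in\bar D\times\bar D .
\end{equation}
The disks $\alpha=0$ are the components of $E_a\cap\T_{f,g}$.

\begin{definition}
The manifold $F_{f,g}$ is obtained from $\T_{f,g}$ by performing the $l_a$-th
twist along every component of $E_a\cap\T_{f,g}$, for every $a\in\A_g$.
\end{definition}

Twisting leaves the cores $\beta=0$ in place, so $F_f$ is a subset of $F_{f,g}$.

\begin{thm}[Sigur\dh sson]\label{t:main}
There is a diffeomorphism $F_\Phi\cong F_{f,g}$, and a monodromy $m_\Phi$ which
acts on $F_{f,g}$ as follows.
\begin{enumerate}[(i)]
\item It preserves each of the sets $\T_{f,1}\setminus T'$ and
  $T_2\setminus(T'\cup\T_{g,2})$, and on each it is isotopic to the identity.
\item It restricts to a monodromy $m_f$ on $F_f$.
\item For every $a\in\A_g$, it permutes the $m_{w_a}$ handles corresponding to
  $a$ in a single cycle.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

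We first make the handles thin. For $a\in\A_g$ let $T'_a=\T\cap\{r_a<\eta\}$,
and let $T'_g$ be the union of these sets. In the chart at $E_a$, apply to $v$
a diffeomorphism of $\C$ which is multiplication by $\eta/\rho$ for
$|v|\le\rho$ and the identity for $|v|\ge2\rho$. This preserves $f$ and
$r_{w_a}$ and carries $T_a$ to $T'_a$. So in Section \ref{s:desc} we may replace
these $T_a$ by $T'_a$, and $\rho\alpha$ by $\eta\alpha$ in \eqref{e:psi}. Since
$m_i>l_i$ exactly for $i\in\W_2\cup\A_f$, the model becomes
\[
  \T_{f,g}=A\cup\T_\epsilon,\qquad
  A=\Bigl(\bigcup_{m_i>l_i}\T_i\Bigr)\setminus(T'\cup T'_g).
\]

\medskip\noindent\textbf{The embedding.}
Shrink $V$ to a small neighborhood of $\T$. For $|t|=\epsilon$ put
\[
  H_t=\{(q,z)\in V\times\C: f(q)+zg(q)=t\},\qquad s=f/t,\qquad h=n^2+|z|^2 .
\]
The surface $H_t$ misses $E\times\C$, so it is an open subset of
$\Phi^{-1}(t)$, and $h$ is the squared distance to the origin of $\C^3$. Over
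$\{g\ne0\}$ it is the graph of $z=(t-f)/g$. We use this to regard subsets of
$\{g\neq0\}\subset V$, and tangent vectors there, as lying in $H_t$. Note that
\begin{equation}\label{e:small}
  f,\,g=O(\epsilon^2)\quad\text{and}\quad s=O(\epsilon)
  \qquad\text{on }\overline{T'} .
\end{equation}

Let $a\in\A_g$, and write $m=m_{w_a}$, $l=l_{w_a}$, $k=l_a$. Over $\T_a$ the
equation of $H_t$ is $u^m+zu^lv^k=t$, that is,
\begin{equation}\label{e:handle}
  u^m=t(1+\kappa\alpha^k\beta),\qquad\text{where}\quad
  \alpha=\frac v\eta,\quad \beta=-\frac{\eta^ku^lz}{\kappa t}.
\end{equation}
For $(\alpha,\beta)$ near $\bar D\times\bar D$, this has $m$ holomorphic nonzero
solutions $u$, each of which determines $z$. Hence $\{|\alpha|,|\beta|\le1\}$
consists of $m$ bidisks in $H_t$, with coordinates $(\alpha,\beta)$. Let $N_t$
be the union of these bidisks, for all $a$, with
$(\T\setminus T'_g)\cap\{|s-1|\le\kappa\}$, and put
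\[
  Y_t=A\cup N_t\subset H_t .
\]
For $t=\epsilon$, equation \eqref{e:handle} says that each bidisk projects to
$V$ by $(\alpha,\beta)\mapsto\psi(\alpha,\alpha^k\beta)$. Comparing with
\eqref{e:twist}, we obtain
\[
  Y_\epsilon=F_{f,g},
\]
with the bidisks as the handles.

Put $H=\bigcup_tH_t$ and $Y=\bigcup_tY_t$. Every point of $H$ with $g=0$ has
$v=0$ and $u\neq0$ in one of the charts above, so $H\to S^1_\epsilon$ is a
submersion. The walls of $Y_t$ are among
\begin{gather*}
  r_i\le\rho\quad(i\in\W\cup\A_f),\qquad r_i\ge\eta\quad(i\in\W\cup\A_g),\\
  |s-1|\le\kappa,\qquad|\beta|\le1,
\end{gather*}
and the last two occur only at points of $N_t$. Their differentials are
independent. Away from the handles, this follows from \eqref{e:exact},
\eqref{e:small} and Lemma \ref{l:lift}. Near a handle, $Y_t$ is
$\{|\beta|\le1\}\cap\{|\alpha^k\beta|\le1\}$ if $a\in\A_{g,1}$, and
$\{|\beta|\le1\}\cup\{|\alpha|\ge1\}$ if $a\in\A_{g,2}$. The next two lemmas
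supply the remaining hypotheses of Lemma \ref{l:collar}.

\begin{lemma}\label{l:inside}
For $0<\epsilon\ll\delta\ll1$, the set $\{h\le\delta^2\}$ lies in the interior
of $Y$.
\end{lemma}

\begin{proof}
The function $g/f$ has no poles on the compact set
$\T\setminus\bigcup_{m_i>l_i}T_i$, so $|g|\le C|f|$ there for some $C$. Choose
$\delta$ so that $C\delta<\kappa/(1+\kappa)$ and $\phi^{-1}(B_\delta)$ lies in
the interior of $\T$. Let $(q,z)\in H_t$ satisfy $h\le\delta^2$. Since
$\epsilon\le|f|+\delta|g|$, we have $q\notin\overline{T'}$ by \eqref{e:small}.

If $q\in\overline{T'_g}$, then $|\alpha|\le1$ and $\beta=O(\epsilon)$, so the
point is interior to $N_t$. Suppose $q\notin\overline{T'_g}$. If $q\in T_i$ with
$m_i>l_i$, the point is interior to $A$. Otherwise $|f-t|=|zg|\le C\delta|f|$,
that is, $|s-1|\le C\delta|s|$. This gives $|s-1|<\kappa$, and the point is again
interior to $N_t$. All these conditions are also open in $t$.
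\end{proof}

\begin{lemma}\label{l:vector}
Fix $\delta>0$. If $\epsilon$ is small enough, then at every point of $Y_t$ with
$h\ge\delta^2$ there is a weakly outward vector $\xi$, tangent to $H_t$, with
$\xi h>0$.
\end{lemma}

\begin{proof}
Let $\xi=\sum c_ie_i$ with $|c_i|\le M$. Where $g$ and $z=(t-f)/g$ are nonzero,
\eqref{e:exact} and \eqref{e:approx} give
\begin{equation}\label{e:key}
  \xi\log|z|\ge L-\tfrac14,\qquad
  L=\Re\Bigl(\frac{s}{s-1}\sum c_im_i-\sum c_il_i\Bigr).
\end{equation}
Suppose the lemma fails at a sequence of points $(q,z)\in Y_t$, with
$\epsilon\to0$ and $\eta\le\epsilon^2$. After passing to a subsequence,
$q\to q_0\in\T$ and $s\to s_0\in\C\cup\{\infty\}$, and each of the conditions
$q\in\T_i$ and $(q,z)\in N_t$ holds for all terms or for none. We reach a
contradiction by giving a suitable $\xi$ for all late terms. Two remarks limit
the walls that can occur at those terms. By \eqref{e:small}, a wall
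$r_w\ge\eta$ with $w\in\W$ requires $s_0=0$. A wall $r_i\le\rho$ requires
$q_0\notin E_i$.

\smallskip
\emph{Case 1: $s_0=\infty$.} The point is not in $N_t$, so $q\in\T_i$ for some
$i$ with $m_i>l_i$. Choose $w\in\W$ with $q\in\T_w$, possibly $w=i$, and take
$\xi=e_w+l_we_i$. This decreases no $r_j$ and preserves $r_a$ for $a\in\A_g$, so
it is weakly outward. It increases $n$ by \eqref{e:approx}, and it increases
$|z|$ because $L\to m_w+l_w(m_i-l_i-1)\ge1$.

\smallskip
\emph{Case 2: $s_0\ne\infty$ and $q_0\notin E$.} Here $f(q_0)=0$, so
$q_0\in E_a$ for some $a\in\A_f$, and $g(q_0)\ne0$. Near $q_0$ the set $A$
coincides with $\T$, so $\xi=e_{w_a}$ is weakly outward. We have $z\to0$ with
$\xi z$ bounded, so $\xi|z|^2\to0$. On the other hand $\xi n^2\ge\frac32n^2$ is
bounded away from $0$.

\smallskip
In the remaining cases $s_0\ne\infty$ and $q_0\in E_w$ for some $w\in\W$. Then
$n\to0$, so $\xi n^2\to0$ by \eqref{e:approx}, and $|z|^2\ge\delta^2-o(1)$. It is
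now enough to find a weakly outward $\xi$ with $L\ge\frac34$, since
\eqref{e:key} then gives $\xi|z|^2\ge|z|^2$.

\smallskip
\emph{Case 3: the points lie in $N_t$.} Take $\xi=\frac{s-1}{s}\,e_w$. Since
$|s-1|\le\kappa$, the coefficient has modulus at most $1/(4M)$, and so
$L\ge m_w-\frac14$. We have $\xi(s-1)=m_w(s-1)$. On a handle this means
$\xi=m_w\beta\partial_\beta$, so $\xi$ extends across $\alpha=0$, and the
estimates hold there by continuity. The vector does not decrease $|s-1|$ or
$|\beta|$, it preserves $r_j$ for $j\ne w$, and no wall involves $r_w$. Hence it
is weakly outward.

\smallskip
\emph{Case 4: $s_0=0$.} Take $\xi=-e_w$. Then $L\to l_w\ge1$. The vector is
weakly outward because the point is not in $N_t$ and $r_w\le\rho$ is not a wall.

\smallskip
\emph{Case 5: $s_0\ne0$ and the points do not lie in $N_t$.} Again $q\in\T_i$
for some $i$ with $m_i>l_i$. The quotient $f/g=-zs/(s-1)$ is bounded away from
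$0$. Hence some component $E_j$ through $q_0$ has $m_j\le l_j$, for otherwise
$f/g$ would be holomorphic and zero at $q_0$. Take $\xi=m_je_i-m_ie_j$. Then
\[
  L=m_il_j-m_jl_i\ge(m_i-l_i)\,l_j\ge1 .
\]
The only possible walls are $r_i\le\rho$ and $r_j\ge\eta$, so $\xi$ is weakly
outward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $0<\epsilon\ll\delta\ll1$, the subset $\{h\le\delta^2\}$ of $H$ is
$\Phi^{-1}(S^1_\epsilon)\cap B_\delta$. By Lemmas \ref{l:collar}, \ref{l:inside}
and \ref{l:vector}, the Milnor fibration is isomorphic to $Y\to S^1_\epsilon$.
In particular, $F_\Phi\cong Y_\epsilon=F_{f,g}$.

It remains to find a monodromy of $Y$. In Lemma \ref{l:lift}, take
$\lambda=\ii$ near the annulus
$(1-\kappa)\epsilon\le|t|\le(1+\kappa)\epsilon$, and let $\mu_\theta$ be the flow
of $\zeta_\lambda$. It preserves $T'$, $T'_g$, every $T_i$, and their closures,
and on $\T_\epsilon$ it multiplies $f$ by $e^{\ii\theta}$. Away from $g=0$ it
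therefore maps $Y_\epsilon$ onto $Y_t$, where $t=e^{\ii\theta}\epsilon$. On the
handles corresponding to $a$ it multiplies $u$ by $e^{\ii\theta/m_{w_a}}$ and
fixes $v$. By \eqref{e:handle} it fixes $\alpha$ and $\beta$, so it extends
smoothly across $\alpha=0$. Thus $m_\Phi=\mu_{2\pi}$ is a monodromy.

The two sets in (i) are preserved by every $\mu_\theta$, which provides the
isotopies. The map $\mu_\theta$ carries $F_f$ to
$\T\cap f^{-1}(e^{\ii\theta}\epsilon)$, which proves (ii). Finally, the handles
corresponding to $a$ are indexed by the $m_{w_a}$-th roots of $\epsilon$, and
$\mu_{2\pi}$ multiplies these by $e^{2\pi\ii/m_{w_a}}$. This proves (iii).
\end{proof}

\end{document}
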